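\documentclass[aps,pra,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}

\newcommand{\erf}{\mathop{\rm erf}}
\newcommand{\erfc}{\mathop{\rm erfc}}
\newcommand{\wl}{\omega_\ell}

\begin{document}

\title{Upstream Fresnel-Fizeau drag in a transparent medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moving medium with a negative group delay displaces a light beam against its own motion. This displacement is the spatial image of a pulse advance, and causality makes it exponentially inefficient once it exceeds the beam waist. We show that the limitation disappears in a passive, homogeneous and non-magnetic slab with a narrow resonance polarized along its normal. For a resonant probe, motion at speed $v$ makes the slab transparent and translates the beam by $\Delta x=-v\tau$, where the group delay $\tau$ is \emph{positive}. From the exact solution of Maxwell's equations we prove that, at any speed, the upstream displacement can be any number of waists, with transmission and fidelity arbitrarily close to one. A finite linewidth $\gamma$ costs only a factor $\exp(-\gamma|\Delta x|/v)$. The drag angle saturates a sum-rule bound that holds for all transparent passive uniaxial media. An implementation with a Raman line is discussed, together with the large optical depth that it requires.
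\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Light that crosses a transversely moving dielectric leaves it with a lateral displacement. In glass this Fresnel-Fizeau drag amounts to a few nanometers~\cite{Jones}, and its size is set by the group and phase velocities of the medium~\cite{Player}. Carusotto, Artoni, La Rocca and Bassani~\cite{Carusotto} showed that in a strongly dispersive medium the displacement reduces to
\begin{equation}
\Delta x=v\tau ,
\label{eq:usual}
\end{equation}
where $v$ is the speed of the medium and $\tau$ its group delay, so that slow light enhances it by many orders of magnitude. Enhanced drags have since been seen in ruby and in atomic vapors~\cite{FrankeArnold,Safari,Solomons}.

Ref.~\cite{Carusotto} also predicted an anomalous, \emph{upstream} drag on a Raman absorption line, where $\tau<0$. It was observed in rubidium vapor by Banerjee \emph{et al.}~\cite{Banerjee}, and a related nonlinear effect has been studied in ruby~\cite{Hogan}. In isotropic media the Kramers-Kronig relations tie the upstream drag to absorption or gain~\cite{Carusotto}, and the effect inherits the severe limits of fast light. Macke, S\'egard and Wielonsky~\cite{Macke} found that even the optimal linear system needs a peak amplitude gain of 84 to advance a band-limited pulse by one full width with 15\% distortion.

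Anisotropic media have been studied mainly in connection with plasmas. Langlois and co-workers~\cite{Langlois1,Langlois2} extended the relativistic ray theory of Ko and Chuang~\cite{Ko} to an arbitrary rest-frame dispersion law, and showed that drag and anisotropy can compete; see~\cite{Gueroult} for a review. Their ray formula allows either sign of the deflection. It does not tell whether a finite beam can be moved upstream by more than its width and survive.

In this paper we show that it can. We use a resonance that couples only to the field component along the slab normal. At rest, such a resonance absorbs obliquely incident light with a strength quadratic in the angle~\cite{Berreman}. When the slab moves, the Doppler detuning is linear in the angle. The ratio of the two is a phase linear in the angle, which is a rigid translation. We find
\begin{equation}
\Delta x=-v\tau ,\qquad \tau>0 ,
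\label{eq:new}
\end{equation}
which is the slow-light law (\ref{eq:usual}) with the opposite sign. To our knowledge this regime has not been described before.

The model is set up in sec.~\ref{sec:Model}. In sec.~\ref{sec:Iso} we derive a limit obeyed by the mechanism of~\cite{Carusotto}, whatever the level scheme. In sec.~\ref{sec:Res} we show that the new medium exceeds this limit by an arbitrarily large factor, and in sec.~\ref{sec:Opt} that it is optimal for its oscillator strength. A dressed atomic medium is considered in sec.~\ref{sec:Atoms}, and conclusions follow in sec.~\ref{sec:Conclu}.

\section{The model and its transmission amplitude}
\label{sec:Model}

A slab $0<z<L$ moves in vacuum along $x$ with speed $v>0$. We write $\beta=v/c$ and $\Gamma=(1-\beta^2)^{-1/2}$. In its rest frame the medium is linear, local, passive and non-magnetic, with dielectric tensor ${\rm diag}(\epsilon_\perp,\epsilon_\perp,\epsilon_z)$. It is thus symmetric under $x\to-x$, and any displacement of a normally incident beam is due to the motion alone.

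The probe has frequency $\omega_0=ck_0$ and its magnetic field is along $y$. Until sec.~\ref{sec:Atoms} it is a light sheet, independent of $y$. A Fourier component $e^{ikx}$ has, in the rest frame,
\begin{equation}
\omega'=\Gamma(\omega_0-kv),\qquad k'=\Gamma(k-\beta k_0).
\label{eq:Lorentz}
\end{equation}
Its normal wavevector in vacuum, $K=(k_0^2-k^2)^{1/2}$, is the same in both frames. Inside the slab the normal wavevector $q$ obeys $q^2/\epsilon_\perp+k'^2/\epsilon_z=\omega'^2/c^2$, that is
\begin{equation}
q^2=\epsilon_\perp(\omega')\left[K^2+k'^2\xi(\omega')\right],\qquad \xi=1-\frac1{\epsilon_z}.
\label{eq:disp}
\end{equation}
We take the root with ${\rm Im}\,q\ge0$. Matching the fields at the two faces gives the transmission amplitude, which we measure relative to propagation in vacuum:
\begin{equation}
t(k)=\frac{(1-r^2)\,e^{i(q-K)L}}{1-r^2e^{2iqL}},\qquad
r=\frac{\epsilon_\perp K-q}{\epsilon_\perp K+q}.
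\label{eq:t}
\end{equation}
The boost rescales the incident and transmitted waves by the same factor, so (\ref{eq:t}) also holds in the laboratory. It includes all internal reflections, and passivity gives $|t|\le1$.

The incident beam is Gaussian, with normalized profile $f(x)\propto e^{-x^2/2\sigma^2}$ and power spectrum
\begin{equation}
\rho(k)=\frac{\sigma}{\sqrt\pi}\,e^{-k^2\sigma^2}.
\end{equation}
An upstream translation by $s$ multiplies each component by $e^{iks}$. We define its \emph{efficiency} as
\begin{equation}
P(s)=\left|\int dk\,\rho(k)\,t(k)\,e^{-iks}\right|^2 .
\label{eq:P}
\end{equation}
This is the fraction of the incident power that emerges in the mode of the freely propagated beam, translated upstream by $s$. It equals the power transmission times the fidelity of the transmitted profile, so $P\to1$ means that both tend to one. When using the exact amplitude (\ref{eq:t}) we keep only $|k|\le k_0/2$ and count the remaining weight, $\erfc(k_0\sigma/2)$, as lost. In paraxial expressions the integral covers the real axis.

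\section{The limit to the upstream drag in isotropic media}
\label{sec:Iso}

In the strongly dispersive regime of~\cite{Carusotto}, an isotropic medium depends on $k$ only through the Doppler shift:
\begin{equation}
t(k)=g(\omega_0-kv),\qquad g(\omega)=e^{i\omega L[\sqrt{\epsilon(\omega)}-1]/c}.
\label{eq:filter}
\end{equation}
For a passive medium $g$ is analytic, with $|g|\le1$, in the upper half-plane~\cite{Landau}. Hence $t$ is analytic and bounded by one for ${\rm Im}\,k<0$. We call any such $t$ a \emph{causal filter}. Its kernel in real space vanishes for $x<0$, so the output at a point depends only on the input upstream of it. The power found upstream of any point therefore cannot increase. This is the familiar causality argument of fast light, with $x/v$ in the role of time.

Let us apply it at the point $x=-s/2$, with $s\ge0$. The incident power upstream of this point is $p=\frac12\erfc(s/2\sigma)\le\frac12$, and the transmitted power there is some $p'\le p$. The target profile $f(x+s)$ has weight $1-p$ on the same side. The Schwarz inequality on each side gives
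\[
\sqrt{P(s)}\le\sqrt{(1-p)p'}+\sqrt{p(1-p')}\le2\sqrt{p(1-p)},
\]
because the middle expression increases with $p'$ for $p'\le1-p$. Every causal filter thus obeys
\begin{equation}
P(s)\le1-\erf{}^2\!\left(\frac{s}{2\sigma}\right).
\label{eq:isobound}
\end{equation}

The bound is independent of the level scheme, the density, the thickness and the speed.\footnote{Rest-frame spatial dispersion, such as the atomic diffusion modeled in~\cite{Banerjee}, is not covered by (\ref{eq:filter}).} An efficiency of 99\% requires $s<0.18\,\sigma$, and at $s=4\sigma$ the efficiency is below 1\%. For a stable amplifying medium with peak power gain $G$, the same bound applies to $P/G$.

\section{Upstream drag at a longitudinal resonance}
\label{sec:Res}

We now take $\epsilon_\perp=1$ and a single Lorentz oscillator along $z$:
\begin{equation}
\epsilon_z(\omega)=1+\frac{\omega_p^2}{\wl^2-\omega_p^2-\omega^2-i\gamma\omega},
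\label{eq:medium}
\end{equation}
with $\omega_p<\wl$. Then $\xi=\omega_p^2/(\wl^2-\omega^2-i\gamma\omega)$, which resonates at the longitudinal frequency $\wl$. The probe is tuned to
\begin{equation}
\omega_0=\Gamma\wl .
\label{eq:tuning}
\end{equation}
Since $\omega_0=\Gamma(\omega'+vk')$, every component of the beam has $\omega'=\wl-vk'$. The only component on resonance is the one with $k'=0$, and this one does not couple to the oscillator.

Inserting this into (\ref{eq:disp}) gives, without approximation,
\begin{equation}
q^2=K^2+w,\qquad w=\frac{2a\,k'^2}{k'(1-u/2)-i\kappa(1-u)},
\label{eq:w}
\end{equation}
where
\begin{equation}
a=\frac{\omega_p^2}{4v\wl},\qquad \kappa=\frac{\gamma}{2v},\qquad u=\frac{vk'}{\wl}<1 .
\end{equation}

\subsection{Drag angle and group delay}

For $\gamma\to0$ the pole cancels:
\begin{equation}
w=\frac{2ak'}{1-u/2}.
\label{eq:w0}
\end{equation}
The wavevector is now real and smooth across the beam spectrum. For $\beta\ll1$ the dispersion law becomes
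\begin{equation}
q^2+(k-a)^2=k_0^2+a^2 .
\end{equation}
This is a circle through the normal-incidence point $(k,q)=(0,k_0)$, with its center displaced by $a$. The ray angle at that point is $\tan\theta=-\partial q/\partial k=-a/k_0$, so the beam is displaced by
\begin{equation}
\Delta x=-D,\qquad D=\frac{La}{k_0}\simeq L\,\frac{c}{4v}\,\frac{\omega_p^2}{\wl^2}.
\label{eq:D}
\end{equation}
The drag is upstream and \emph{inversely} proportional to the speed.

In the same limit, $\partial w/\partial\omega_0=k'^2\,d\xi/d\omega'=2a/v$. The group delay in excess of the vacuum one is therefore
\begin{equation}
\tau=\frac{L}{2k_0}\,\frac{2a}{v}=\frac Dv>0 ,
\end{equation}
which is the law (\ref{eq:new}).

The transparency has a simple origin. An atom crossing the beam is driven by $E_z\propto\partial_xE_x$, whose integral along the atomic path vanishes. The atom is excited in the first half of the beam and returns all the energy in the second half, as it would with a zero-area pulse~\cite{Crisp}.

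The direction follows from the rest-frame dispersion law. At fixed $q$, the detuning $\omega'-\wl$ is quadratic in $k'$, so the transverse group velocity of the envelope is twice its phase velocity. A pattern that is stationary in the laboratory has phase velocity $-v$ in the rest frame, and hence group velocity $-2v$. In the laboratory its energy drifts at $-v$. The same kinematics places capillary ripples upstream of an obstacle in a stream~\cite{Lighthill}.

\subsection{Displacement by an arbitrary number of waists}

Our main result concerns finite beams and the exact amplitude (\ref{eq:t}).

\emph{For every speed $0<v<c$, every $N>0$ and every $\varepsilon>0$, there are a waist $\sigma$ and a passive slab (\ref{eq:medium}) with $\gamma>0$ for which $P(N\sigma)>1-\varepsilon$. The slab can be taken thin compared with the diffraction length $k_0\sigma^2$.}

To prove it, we use units with $k_0=1$ and first set $\gamma=0$. From (\ref{eq:w0}), $dw/dk=2aC$ at $k=0$, where $C=\Gamma/(1+\Gamma^2\beta^2/2)^2$. We choose
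\begin{equation}
L=\sigma^{3/2},\qquad a=\frac{N\sigma}{CL},
\end{equation}
and let $\sigma\to\infty$. Then $a\to0$, so that $\omega_p<\wl$ eventually, and $L/\sigma^2\to0$.

On $|k|\le1/2$, the function $\psi=q-K=w/(q+K)$ and its first two derivatives are $O(a)$, and so is $r$. Moreover $\psi'(0)=aC/q(0)=aC[1+O(a)]$. Taylor's formula gives
\begin{equation}
L\psi(k)=L\psi(0)+N\sigma k\,[1+O(a)]+O(\sigma k^2).
\end{equation}
At fixed $k\sigma$ both remainders vanish, so that $t(k)\,e^{-iL\psi(0)}e^{-iN\sigma k}\to1$. Since $|t|\le1$, dominated convergence in the variable $k\sigma$ gives $P(N\sigma)\to1$.

Finally, fix $\sigma$ so large that $P(N\sigma)>1-\varepsilon/2$. For every $k$ with $k'\ne0$, $t(k)$ is continuous in $\gamma$ at $\gamma=0$. By dominated convergence again, $P(N\sigma)>1-\varepsilon$ for all small enough $\gamma>0$. This completes the proof.

\subsection{Effect of a finite linewidth}
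\label{sec:Width}

For a slow medium and a paraxial beam, (\ref{eq:t}) and (\ref{eq:w}) reduce to
\begin{equation}
t_0(k)=e^{iDh(k)},\qquad h(k)=\frac{k^2}{k-i\kappa}.
\label{eq:t0}
\end{equation}
The error made in this step is bounded in sec.~\ref{sec:Error}. The exponent can be rewritten as
\begin{equation}
iDh(k)=ikD-\eta+\frac{\eta\kappa}{\kappa+ik},\qquad \eta=\frac{\gamma D}{2v}.
\label{eq:split}
\end{equation}
Here $(\kappa+ik)^{-n}$ is the Fourier transform of $y^{n-1}e^{-\kappa y}/(n-1)!$ on $y>0$. Expanding the exponential of the last term, we obtain the transmitted profile, referred to the waist plane, in closed form:
\begin{gather}
e^{-\eta}\Big[f(x+D)+\int_0^\infty\!dy\,W(y)\,f(x+D-y)\Big],
\label{eq:profile}\\
W(y)=\sqrt{\eta\kappa/y}\;I_1\!\left(2\sqrt{\eta\kappa y}\right)e^{-\kappa y}.\nonumber
\end{gather}
The output is an undistorted copy of the beam, shifted upstream, followed by a wake of length $\sim1/\kappa$. Since $f$ and $W$ are positive, the wake can only add to the overlap with $f(x+D)$. For every waist,
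\begin{equation}
\int dk\,\rho\,t_0\,e^{-ikD}\ge e^{-\eta},
\quad\text{so}\quad P(D)\ge e^{-\gamma D/v}.
\label{eq:eff}
\end{equation}
The factor $e^{-\gamma D/v}=e^{-\gamma\tau}$ is just the decay of the excitation during the delay time.

The centroid of the transmitted intensity is the average, with weight $\rho|t_0|^2$, of
\begin{equation}
-D\,\frac{d\,{\rm Re}\,h}{dk}=-D\,\frac{k^2(k^2+3\kappa^2)}{(k^2+\kappa^2)^2}.
\end{equation}
It is upstream at all speeds. It grows linearly with $v$ at very small $v$, and approaches $-D$ when the transit time $\sigma/v$ is short compared with $1/\gamma$. The expression vanishes at $k=0$ for any $\gamma>0$, so a stationary-phase calculation at the center of the spectrum misses the effect entirely.

\subsection{Reflection, non-paraxial and relativistic corrections}
\label{sec:Error}

We now show that if $\beta\le0.1$, $k_0L\ge10$ and $D\le L/4$, the exact efficiency obeys
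\begin{multline}
\sqrt{P(D)}\ \ge\ e^{-\gamma D/2v}-\frac{3D^2}{k_0L\sigma^2}-\frac{D}{k_0^2\sigma^3}\\
-5\beta k_0D-\erfc(k_0\sigma/2),
\label{eq:rigorous}
\end{multline}
with $D=La/k_0$.

We again set $k_0=1$. For $|k|\le1/2$ one has $K^2\ge3/4$, $|k'|\le0.61$, $|k'-k|\le1.04\beta$ and $|u|=\Gamma\beta|k'|\le0.062$. The denominator in (\ref{eq:w}) differs from $k'-i\kappa$ by at most $|u|\,|k'-i\kappa|$, and $|h(k')|\le|k'|$. Hence
\[
|w|\le2.14\,a|k'|,\qquad |w-2ah(k')|\le|u|\,|w| .
\]

Since ${\rm Im}\,w\ge0$, the root $q$ lies in the first quadrant and $|K+q|\ge K$. It follows that $|r|=|w|/|K+q|^2\le2.86\,a|k'|\le0.44$. From (\ref{eq:t}),
\[
\left|t-e^{i(q-K)L}\right|\le\frac{2|r|^2}{1-|r|^2}\le2.1\,\frac{D^2k'^2}{L}.
\]

Next we replace the phase $(q-K)L$ by $Dh(k)$ in four steps:
\begin{align*}
L\left|q-K-\frac{w}{2K}\right|&\le\frac{L|w|^2}{2K^3}\le3.6\,\frac{D^2k'^2}{L},\\
L\left|\frac{w}{2K}-\frac w2\right|&\le0.67\,D|k'|k^2,\\
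\left|\frac{Lw}{2}-Dh(k')\right|&\le0.41\,\beta D,\\
D\,|h(k')-h(k)|&\le2.08\,\beta D .
\end{align*}
The first line uses $q-K-w/2K=-w^2/[2K(K+q)^2]$, the second $1/K-1\le0.62\,k^2$, and the last $|h'|\le2$.

All these phases have non-negative imaginary part, and for such phases $|e^{iA}-e^{iB}|\le|A-B|$. Adding the five estimates, with $k'^2\le k^2+1.16\beta$ and $D/L\le1/4$, gives
\begin{equation}
|t-t_0|\le\frac{6D^2k^2}{L}+D|k|^3+5\beta D .
\end{equation}
The moments of $\rho$ are $\langle k^2\rangle=1/2\sigma^2$ and $\langle|k|^3\rangle=1/\sqrt\pi\sigma^3$. Averaging over $\rho$ and using (\ref{eq:eff}) yields (\ref{eq:rigorous}).

\section{Optimality of the resonant medium}
\label{sec:Opt}

One may ask whether a more elaborate spectrum could do better than a single tuned line. For a passive medium, the Kramers-Kronig relation and the sum rule for the inverse dielectric function~\cite{Pines} state that
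\begin{equation}
\xi(\omega)=\int_0^\infty\frac{dm(\nu)}{\nu^2-\omega^2},\qquad \int_0^\infty dm(\nu)=\omega_p^2,
\label{eq:KK}
\end{equation}
where $m$ is a positive measure. The total oscillator strength along $z$ is defined by $\epsilon_z\simeq1-\omega_p^2/\omega^2$ at high frequency. We compare media with the same $\omega_p$.

\subsection{Transparent media}

Let the medium be transparent around $\omega'$, with $\epsilon_\perp>0$ and $q>0$. The Kramers-Kronig relations then give $d\epsilon_\perp/d\omega'\ge0$~\cite{Landau}. We evaluate the ray angle $\tan\theta=-\partial q/\partial k$, which is the prescription of~\cite{Langlois1,Langlois2}. From (\ref{eq:Lorentz}) and (\ref{eq:KK}),
\[
\frac12\frac{\partial(k'^2\xi)}{\partial k}
=\Gamma\int dm\left[\frac{k'}{\nu^2-\omega'^2}-\frac{v\omega'k'^2}{(\nu^2-\omega'^2)^2}\right].
\]
We complete the square in the variable $Y=2v\omega'k'/(\nu^2-\omega'^2)$ and differentiate (\ref{eq:disp}):
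\begin{multline}
q\tan\theta=\epsilon_\perp k+\frac{\Gamma vq^2}{2\epsilon_\perp}\frac{d\epsilon_\perp}{d\omega'}\\
-\frac{\Gamma\epsilon_\perp}{4v\omega'}\int dm\left[1-(1-Y)^2\right].
\label{eq:identity}
\end{multline}
At normal incidence $\omega'=\Gamma\omega_0$, and we obtain the bound
\begin{equation}
\tan\theta\ \ge\ -\frac{\epsilon_\perp\,\omega_p^2}{4\,v\,\omega_0\,q},
\label{eq:sumrule}
\end{equation}
valid at every speed. Equality requires that $\epsilon_\perp$ be non-dispersive at $\omega'$ and that all the oscillator strength sit at $Y=1$. The line (\ref{eq:medium}), with $\gamma\to0$ and the tuning (\ref{eq:tuning}), has $1-Y=u/(2-u)$. At normal incidence it therefore attains (\ref{eq:sumrule}) up to a relative correction of order $\beta^4$.

Away from resonance and to first order in $v$, (\ref{eq:identity}) gives $\tan\theta=\beta(n_g-n/\epsilon_z)$, with $n=\sqrt{\epsilon_\perp}$ and $n_g=d(\omega n)/d\omega$. For $\epsilon_z=n^2$ this is the formula of~\cite{Player,Carusotto}. The result (\ref{eq:D}) belongs to the opposite regime, in which the detuning is the Doppler shift itself.

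\subsection{Absorbing media}

Absorption does not allow one to go much further. Consider a dilute medium with an arbitrary spectrum near the probe frequency, in the same slow and paraxial limit as (\ref{eq:filter}) and (\ref{eq:t0}). We write $\nu^2-\omega'^2\simeq2\omega_0v(k-b)$, with $b=(\omega_0-\nu)/v$. The amplitude is then
\begin{equation}
t(k)=g(\omega_0-kv)\,\exp\left[i\!\int\frac{k^2\,dM(b)}{k-b-i0}\right].
\label{eq:general}
\end{equation}
Here $g$ is the causal filter due to $\epsilon_\perp$, and $M$ is a positive measure of total mass $D=L\omega_p^2/4v\omega_0k_0$.

For ${\rm Im}\,k<0$, the function $k^2/(k-b)-k=b+b^2/(k-b)$ is bounded in $b$ and has non-negative imaginary part. Consequently $t(k)e^{-ikD}$ is a causal filter. \emph{Every medium (\ref{eq:general}) acts as a rigid upstream translation by $D$ followed by a causal filter.} The argument of sec.~\ref{sec:Iso} now gives
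\begin{equation}
P(s)\le1-\erf{}^2\!\left(\frac{s-D}{2\sigma}\right),\qquad s\ge D .
\end{equation}
The distance $D$ is thus a threshold. The tuned line reaches it with an efficiency that tends to one as $\gamma\to0$, and no medium (\ref{eq:general}) with the same oscillator strength can pass it efficiently by more than about a waist.

\section{The effect in a dressed atomic medium}
\label{sec:Atoms}

The narrow line can be supplied by the non-resonantly dressed $\Lambda$ system of~\cite{Carusotto}, with a different polarization geometry. Let a bias magnetic field and a $\sigma^+$ coupling beam both point along $z$. Choose a metastable sublevel whose magnetic quantum number is one unit below that of the ground state. Angular momentum conservation then requires a $\pi$-polarized probe photon, so this Raman line appears in $\epsilon_z$ only.

We assume that all other Raman lines and the one-photon transitions are detuned far enough for their absorption and birefringence to be negligible. We have not modeled a specific atom.

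In the notation of~\cite{Carusotto}, let $f$ and $\gamma_e$ be the strength and width of the optical transition, $\gamma_m$ the width of the metastable level, and $\Omega_c$ and $\delta_c$ the Rabi frequency and detuning of the coupling beam. The Raman line has strength $f_2=f\Omega_c^2/\delta_c^2$ and width $\gamma=\gamma_m+\gamma_e\Omega_c^2/\delta_c^2$. This corresponds to $\omega_p^2=8\pi\omega_0f_2$, so that
\begin{equation}
D=\frac{2\pi f_2L}{k_0v},\qquad P(D)\ge\exp\left(-\frac{4k_0^2D^2}{d}\right).
\label{eq:depth}
\end{equation}
Here $d=8\pi k_0Lf_2/\gamma$ is the resonant optical depth for a field polarized along $z$. The isotropic bound (\ref{eq:isobound}) falls off as $\exp(-D^2/4\sigma^2)$, so the new medium wins when $d\gg16\,k_0^2\sigma^2$. The factor $k_0^2\sigma^2$ reflects the weakness of the longitudinal field.

As an illustration we use the sodium parameters of~\cite{Carusotto}: wavelength $589\,$nm, $\gamma_e=2\pi\cdot10\,$MHz, $f=0.009\,\gamma_e$ and $\gamma_m=10^{-4}\gamma_e$. With $\Omega_c^2/\delta_c^2=10^{-3}$, $L=5\,$cm and $v=2\,$m/s, we find $D=8.3\,\mu$m and $\eta=0.144$. Eqs.~(\ref{eq:rigorous}) and (\ref{eq:isobound}) then give
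\begin{center}
\begin{tabular}{cccc}
\hline
$\sigma$ & $D/\sigma$ & this medium & any causal filter\\
\hline
$3\,\mu$m & $2.8$ & $P>0.74$ & $P<0.10$\\
$2\,\mu$m & $4.2$ & $P>0.73$ & $P<0.007$\\
\hline
\end{tabular}
\end{center}
These beams diffract inside the sample, so the displacement must be read in an image of the waist plane. The optical depth, $d\simeq1.1\times10^5$, is far larger than that of ordinary cold clouds. The example should therefore be taken as a measure of what is required, and not as a ready experimental design.

Two idealizations can be relaxed within the dilute paraxial model. The first is the sharp value of $v$. If the atoms have a distribution of positive velocities along $x$, the exponents (\ref{eq:split}) of the different velocity classes add. The wake remains positive, and $P(D)\ge e^{-2\eta}$ still holds, with $1/v$ in $D$ and $1/v^2$ in $\eta$ replaced by their averages. A spread of flow speeds therefore does not blur the shifted copy of the beam.

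The second is the infinite width along $y$. For a component with transverse wavevector $(k,k_y)$, the polarization along that vector acquires the phase $\Phi=D(k^2+k_y^2)/(k-i\kappa)$, while the orthogonal one is unaffected. The amplitude for an $x$-polarized probe is then $t=e^{i\Phi}+(1-e^{i\Phi})k_y^2/(k^2+k_y^2)$. Using $\min(2,z)\le\sqrt{2z}$,
\[
|t-t_0|\le\frac{2k_y^2}{k^2+k_y^2}+|k_y|\sqrt{\frac{2D}{|k|}} .
\]
Averaging over a Gaussian beam of waist $\sigma_y$ along $y$ shows that $\sqrt P$ is lowered by at most $(2+1.7\sqrt{D/\sigma})\,\sigma/\sigma_y$. A sufficiently elliptical beam thus behaves as a sheet.

\section{Conclusions}
\label{sec:Conclu}

We have shown that a large upstream Fresnel-Fizeau drag requires neither a negative group delay, nor strong absorption, nor gain. A passive slab with a narrow longitudinal resonance becomes transparent when it moves, delays the light by a positive time $\tau$, and displaces it by $-v\tau$. The mechanism based on negative group delay loses efficiency exponentially beyond one waist. Here the displacement can be any number of waists with an efficiency arbitrarily close to one, at any speed of the medium.

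The result follows from the exact transmission amplitude, and we have given explicit bounds on the effects of damping, reflection and non-paraxiality. We have also shown that the single tuned line makes the best possible use of a given oscillator strength.

The main practical obstacle is the optical depth, which must exceed $k_0^2\sigma^2$ by a large factor. The mechanism only needs a coupling amplitude that vanishes linearly at $k=0$. Structures in which this amplitude rises more steeply than $k/k_0$ are therefore natural candidates for further study.

\end{document}
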